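\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\title{Three repeats per line can destroy every near transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{equi-$n$-square} is an $n\times n$ array with $n$ symbols, each used $n$ times. Its \emph{multiplicity} is the largest number of times that one symbol occurs in one row or column. Large squares of multiplicity $1$ are known to have a near transversal. We construct arbitrarily large squares of multiplicity at most $3$ that have none, and squares of multiplicity at most $5$ that have none for every large order. More generally, multiplicity $\mu$ allows every partial transversal to miss at least $\mu/2$ symbols.

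We also show that $3$ is the exact threshold for the integer relaxation of the problem: every square of multiplicity at most $2$ has a signed near transversal.
\end{abstract}

\section{Introduction}

A \emph{line} of an array is a row or a column. A \emph{partial transversal} is a set of cells, no two of which share a line or a symbol. In an $n\times n$ array, a partial transversal with $n-d$ cells has \emph{deficiency} $d$. It is a \emph{transversal} if $d=0$ and a \emph{near transversal} if $d=1$. An \emph{equi-$n$-square} is an $n\times n$ array in which each of $n$ symbols occurs $n$ times. Its \emph{multiplicity} is the least $\mu$ such that no symbol occurs more than $\mu$ times in a line. The Latin squares are the equi-$n$-squares of multiplicity $1$.

A conjecture of Brualdi and Stein says that every Latin square has a near transversal. Best, Pula and Wanless~\cite{BPW} verified it for $n\le11$, and Montgomery~\cite{Mon} proved it for all sufficiently large $n$. Stein~\cite{Ste} had proposed that the Latin property is not needed.

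\begin{conjecture}\label{c:stein}
Every equi-$n$-square has a near transversal.
\end{conjecture}

Pokrovskiy and Sudakov~\cite{PS} disproved this with squares in which every partial transversal has deficiency $\Omega(\log n)$. Chakraborti, Christoph, Hunter, Montgomery and Petrov~\cite{CCHMP} raised that bound to $\Omega(\sqrt n)$. Both constructions concentrate the occurrences of a symbol in few lines, so their multiplicities grow with $n$. The authors of~\cite{BPW} point to this concentration as the feature that separates the first construction from Latin arrays. It is therefore natural to ask whether Montgomery's theorem survives when the multiplicity is bounded. Our first result is that it does not.

\begin{theorem}\label{t:main}
Let $\mu\ge1$, let $t\ge1$ be odd and put $n=2\mu^2t$. There is an equi-$n$-square of multiplicity at most $\mu$ in which every partial transversal has deficiency at least $\mu/2$. In particular, Conjecture~\ref{c:stein} fails with multiplicity at most $3$ whenever $n\equiv18\pmod{36}$.
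\end{theorem}

The block pattern and the parity count behind Theorem~\ref{t:main} come from~\cite{CCHMP}, whose construction is essentially the case $t=1$. The additional observation is that the number of blocks can stay fixed while the order grows. This uses the factorisation of $n$. A further argument removes that restriction at a small cost.

\begin{theorem}\label{t:all}
Fix $\mu\ge3$. For every sufficiently large $n$ there is an equi-$n$-square of multiplicity at most $\mu$ in which every partial transversal has deficiency at least $\mu/2-1$. In particular, Conjecture~\ref{c:stein} fails with multiplicity at most $5$ for every sufficiently large $n$.
\end{theorem}

A standard way to exclude transversals is to label the rows, columns and symbols by elements of an abelian group and compare sums, as in the Delta Lemma~\cite{Wan}. When the labels are additive on every cell, such an argument also excludes the following relaxation. A \emph{signed partial transversal of deficiency $d$} is an assignment of integers to the cells whose total is $0$ on $d$ rows, $d$ columns and $d$ symbols, and is $1$ on every other row, column and symbol. We call it a \emph{signed near transversal} if $d=1$. For this relaxation we find the exact threshold.

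\begin{theorem}\label{t:signed}
Every equi-$n$-square of multiplicity at most $2$ has a signed near transversal. There are arbitrarily large equi-$n$-squares of multiplicity at most $3$ that have none.
\end{theorem}

These results fall short of the central open problems in the area. They do not settle Ryser's conjecture for odd orders, the Brualdi--Stein conjecture for all orders, or Stein's conjecture on row-Latin arrays. They also leave open whether multiplicity $2$ forces an actual near transversal. What they show is how little the Latin hypothesis can be weakened.

Theorem~\ref{t:main} is proved in \S\ref{s:three}, Theorem~\ref{t:all} in \S\ref{s:all}, and Theorem~\ref{t:signed} in \S\ref{s:two}.

\section{Squares of bounded multiplicity}\label{s:three}

Partition the rows of an equi-$n$-square into sets $R_1,\dots,R_K$ and the columns into sets $C_1,\dots,C_K$, where $|R_i|=|C_i|=x_i$. Let $e_1,\dots,e_K$ be the standard basis of $\mathbb F_2^K$. The \emph{type} of a cell in $R_i\times C_j$ is $e_i+e_j$, so the cells of the diagonal blocks have type $0$. A symbol is \emph{pure} if all its cells have the same type, which we then call the type of the symbol. Otherwise it is \emph{mixed}.

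\begin{lemma}\label{l:parity}
Suppose that there are $h$ mixed symbols, and that the types of the pure symbols sum to $e_1+\dots+e_K$. Then the deficiency $d$ of any partial transversal satisfies
\[
K\le4d+2h.
\]
If $h=0$, the same holds for signed partial transversals.
\end{lemma}

\begin{proof}
Let $\tau$ be the sum of the types of the chosen cells, counted with their integer weights in the signed case. Give the label $e_i$ to every line in $R_i\cup C_i$. The type of a cell is the sum of the labels of its two lines, so $\tau$ is the sum of the labels of the lines that are used. The labels of all $2n$ lines sum to $\sum_i2x_ie_i=0$. Hence $\tau$ is also the sum of the labels of the $2d$ unused lines, and it has at most $2d$ nonzero coordinates.

Now group the chosen cells by symbol. This shows that $\tau+e_1+\dots+e_K$ is the sum of the types of the unused pure symbols and of the chosen cells that contain mixed symbols. There are at most $d+h$ terms, each with at most two nonzero coordinates. Therefore $K\le2d+2(d+h)$.
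\end{proof}

The next lemma, a standard consequence of K\H{o}nig's edge-colouring theorem, lets us spread the symbols within a type.

\begin{lemma}\label{l:split}
A set of $tn$ cells with at most $\mu t$ cells in each line can be partitioned into $t$ sets of $n$ cells, each with at most $\mu$ cells in each line.
\end{lemma}

\begin{proof}
Regard the cells as the edges of a bipartite graph on the rows and columns. Split each vertex into $\mu$ vertices of degree at most $t$. By K\H{o}nig's theorem, the new graph has a proper edge-colouring with $t$ colours. Choose one that minimises the sum of the squares of the sizes of the colour classes.

Suppose that two classes differ in size by at least $2$. Then some component of their union is a path with more edges from the larger class, and exchanging the two colours on this path lowers the sum of squares. So the sizes differ by at most $1$. As their total is $tn$, they all equal $n$. When the split vertices are merged again, each class has degree at most $\mu$.
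\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $K=2\mu$ and $x_i=\mu t$ for all $i$. For $i<j$ there are $2(\mu t)^2=tn$ cells of type $e_i+e_j$, with at most $\mu t$ in a line. By Lemma~\ref{l:split} we can fill them with $t$ new symbols, each used $n$ times in all and at most $\mu$ times in a line. There are $K(\mu t)^2=\mu tn$ cells of type $0$, with $\mu t$ in each line. The same lemma fills these with $\mu t$ further symbols, each used once in every line.

The result is an equi-$n$-square of multiplicity at most $\mu$ in which every symbol is pure. Since $t$ and $K-1$ are odd, the types of the symbols sum to
\[
t\sum_{i<j}(e_i+e_j)=t(K-1)\sum_ie_i=\sum_ie_i.
\]
Lemma~\ref{l:parity} gives $2\mu\le4d$ for every partial transversal, signed or not.
\end{proof}

Stein also conjectured that an array of order $m$ has a transversal if no symbol occurs more than $m-1$ times. The padding argument of~\cite{PS} now refutes this with at most three repeats per line. Take the square above with $\mu=3$, and add a row and a column filled with distinct new symbols. A transversal of the enlarged array would use at most two new cells, so it would contain a near transversal of the original square.

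\section{All large orders}\label{s:all}

For general $n$ we cannot expect the number of cells of each type to be a multiple of $n$. Instead we choose slightly unequal block sizes that make each of these numbers a little larger than an odd multiple of $n$. All the surplus cells can then be given to one mixed symbol.

We write $\{\theta\}$ for the fractional part of $\theta$, and $\|\theta\|$ for its distance from the nearest integer.

\begin{lemma}\label{l:sizes}
Fix $K\ge2$, $0<\delta<1/K$ and $0<\eta<1/2$. For all sufficiently large $n$ there are integers $x_1,\dots,x_K$ with sum $n$ such that $|x_i-n/K|\le\delta n$ for all $i$, and
\[
\tfrac12<\{x_ix_j/n\}<\tfrac12+\eta\qquad\text{for all }i<j.
\]
\end{lemma}

\begin{proof}
Put $m=\lfloor\delta n/K\rfloor$, and let $J$ be the interval of $m$ integers that starts at $\lceil n/K\rceil$. Choose $x=(x_1,\dots,x_{K-1})$ uniformly from $J^{K-1}$, and set $x_K=n-x_1-\dots-x_{K-1}$. Every $x_i$ is within $\delta n$ of $n/K$. It suffices to show that the vector $(x_ix_j/n)_{i<j}$ becomes equidistributed modulo $1$ as $n\to\infty$. We use Weyl's criterion.

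Fix integers $(a_{ij})_{i<j}$, not all zero. Modulo $n$, the sum $\sum_{i<j}a_{ij}x_ix_j$ equals the quadratic form $Q(x)$ obtained by replacing $x_K$ with $-(x_1+\dots+x_{K-1})$. This form is nonzero. Indeed, the coefficient of $x_i^2$ is $-a_{iK}$, and if all these coefficients vanish then $Q=\sum_{i<j<K}a_{ij}x_ix_j$. Let $E$ be the expectation of $\exp(2\pi\mathrm i\,Q(x)/n)$. We must show that $E\to0$.

Write $Q(x+u)-Q(x)=Q(u)+\sum_i\ell_i(u)x_i$, where the $\ell_i$ are linear forms with integer coefficients. Choose $i$ such that $\ell_i\ne0$. Expanding $|E|^2$ and summing the geometric progression in $x_i$ gives
\[
|E|^2\le m^{-2(K-1)}\sum_{u\in(-m,m)^{K-1}}m^{K-2}\min\Bigl(m,\frac1{2\|\ell_i(u)/n\|}\Bigr).
\]
Some variable $u_j$ has a coefficient $b\ne0$ in $\ell_i$. Fix the other variables. As $u_j$ runs through fewer than $n$ consecutive integers, $\ell_i(u)$ meets each residue class modulo $n$ at most $|b|$ times. The sum of the minima over $u_j$ is therefore $O(n\log n)$. It follows that $|E|^2=O(m^{-2}n\log n)=o(1)$.
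\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Let $K=2\mu-2$ and $\eta=1/(2K^3)$. Since $K<2\mu$, we can choose $0<\delta<1/(2K)$ such that
\begin{equation}\label{e:delta}
1/K+\delta<2\mu(1/K-\delta)^2.
\end{equation}
Take block sizes $x_i$ from Lemma~\ref{l:sizes}. For $i<j$, the number of cells of type $e_i+e_j$ is
\[
2x_ix_j=t_{ij}n+r_{ij},\qquad\text{where $t_{ij}$ is odd and }0<r_{ij}<2\eta n.
\]
Put $r=\sum_{i<j}r_{ij}$. Then $r<K^2\eta n=n/(2K)<\min_ix_i$.

We first place the mixed symbol. Since $r<\min_ix_i$, we can greedily choose $r_{ij}$ cells of $R_i\times C_j$ for every $i<j$ so that all $r$ chosen cells lie in different rows and columns. The diagonal blocks contain $n$ cells in different rows and columns, and we choose $n-r$ of those as well. Put one symbol in the $n$ chosen cells. It occurs at most twice in any line.

There remain $t_{ij}n$ empty cells of type $e_i+e_j$, with at most $(1/K+\delta)n$ in a line. We have $t_{ij}>2(1/K-\delta)^2n-1$, so \eqref{e:delta} gives $(1/K+\delta)n\le\mu t_{ij}$ for large $n$. By Lemma~\ref{l:split}, these cells can be filled with $t_{ij}$ pure symbols, each used $n$ times in all and at most $\mu$ times in a line.

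Only cells of type $0$ are now empty. Every symbol placed so far fills exactly $n$ cells, so the number of empty cells is $t_0n$ for some integer $t_0$. Moreover,
\[
t_0n\ge\sum_ix_i^2-n\ge n^2/K-n.
\]
A line contains at most $3n/(2K)$ empty cells, which is at most $\mu t_0$ for large $n$. One more application of Lemma~\ref{l:split} completes an equi-$n$-square of multiplicity at most $\mu$.

As every $t_{ij}$ is odd and $K$ is even, the types of the pure symbols sum to $\sum_ie_i$. Lemma~\ref{l:parity} with $h=1$ gives $2\mu-2\le4d+2$, that is, $d\ge\mu/2-1$.
\end{proof}

\section{Multiplicity two}\label{s:two}

The second assertion of Theorem~\ref{t:signed} was established in the proof of Theorem~\ref{t:main}. We now prove the first.

Fix an equi-$n$-square of multiplicity at most $2$. Let $G$ be the abelian group generated by its rows, columns and symbols, subject to one relation $r+c=s$ for each cell, where $s$ is the symbol in row $r$ and column $c$. We call the image in $G$ of a row, column or symbol its \emph{label}. Let $A$, $B$ and $S$ be the sets of row, column and symbol labels, so that $S=A+B$. Put
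\[
X=A+B-S=S-S=(A-A)+(B-B),\qquad
\sigma=\sum_rr+\sum_cc-\sum_ss.
\]
An equation $\sigma=r+c-s$ in $G$ says that $\sigma-(r+c-s)$ is formally an integer combination of the defining relations. The coefficients of that combination form a signed near transversal missing $r$, $c$ and $s$. Thus our task is to show that $\sigma\in X$.

Define the \emph{mass} of a subset of $A$ to be the proportion of rows whose labels lie in it. Define the mass of a subset of $B$ in the same way, using columns. Every nonempty subset has positive mass. For $s\in S$, let
\[
A_s=\{a\in A:s-a\in B\},\qquad B_s=s-A_s=\{b\in B:s-b\in A\}.
\]
A symbol with label $s$ occurs in at least $n/2$ rows and at least $n/2$ columns. Hence
\begin{equation}\label{e:half}
\text{$A_s$ and $B_s$ both have mass at least $1/2$.}
\end{equation}

\begin{lemma}\label{l:escape}
Let $s,s'\in S$ and $p,q\in A$, and suppose that $s-s'+p-q\notin X$. Then:
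\begin{enumerate}
\item[(i)] $A_s$ and $A_{s'}$ partition $A$ into two sets of mass $1/2$;
\item[(ii)] if $a\in A_s$, then $u=s+p-a$ lies in $S$ and $A_u=A_s$;
\item[(iii)] if $a\in A_{s'}$, then $u=s'+q-a$ lies in $S$ and $A_u=A_{s'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=s-s'+p-q$. If $a\in A_s\cap A_{s'}$, then
\[
y=\bigl((s-a)+p\bigr)-\bigl((s'-a)+q\bigr)\in S-S,
\]
which is a contradiction. So the two sets are disjoint, and (i) follows from \eqref{e:half}.

In (ii) we have $u=(s-a)+p\in S$ and $y=u-s'+a-q$. Applying (i) to this expression for $y$ shows that $A_u=A\setminus A_{s'}=A_s$. The proof of (iii) is symmetric.
\end{proof}

\begin{lemma}\label{l:halves}
Suppose that $X$ is not a subgroup of $G$. Then $n$ is even and there is a subgroup $H$ with $X+H=X$ for which the following holds. The rows can be split into two halves, and the columns into two halves, so that labels are constant modulo $H$ on each half.
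\end{lemma}

\begin{proof}
The set $X$ is symmetric and is not a subgroup. It therefore fails to be closed under adding elements of $A-A$, or under adding elements of $B-B$. After transposing the square if necessary, we have
\[
y=s-s'+p-q\notin X
\]
for some $s,s'\in S$ and $p,q\in A$. By Lemma~\ref{l:escape}(i), $n$ is even. By parts (ii) and (iii), the sets
\[
F=s+p-A_s-A_s=\bigcup_{a\in A_s}B_{s+p-a},\qquad
F'=s'+q-A_{s'}-A_{s'}=\bigcup_{a\in A_{s'}}B_{s'+q-a}
\]
are subsets of $B$.

\medskip\noindent
\emph{Case 1: $F$ and $F'$ are disjoint.}
By \eqref{e:half}, they partition $B$ into two sets of mass $1/2$, and $B_{s+p-a}=F$ for every $a\in A_s$. Thus $a+A_s$ does not depend on $a\in A_s$. This means that $A_s$ is a coset of a subgroup $H_1$, and then $F$ is also a coset of $H_1$. Similarly, $A_{s'}$ and $F'$ are cosets of a subgroup $H_2$.

Put $H=H_1+H_2$, and note that $H=(A_s-A_s)+(F'-F')\subseteq X$. The set $X$ is the union of the sixteen sets $U+V-U'-V'$ with $U,U'\in\{A_s,A_{s'}\}$ and $V,V'\in\{F,F'\}$. Two of these are $H_1$ and $H_2$, and the others are cosets of $H$. Hence $X+H=X$. The partitions of $A$ and $B$ give the required halves.

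\medskip\noindent
\emph{Case 2: $F$ and $F'$ intersect.}
Then $y=p_1+p_2-q_1-q_2$ for some $p_1,p_2,q_1,q_2\in A$. For every $b\in B$ and $i,j\in\{1,2\}$ we can write
\[
y=(p_i+b)-(q_j+b)+p_{3-i}-q_{3-j}.
\]
By Lemma~\ref{l:escape}(i), there is a set $U_b\subset A$ of mass $1/2$ such that
\[
A_{p_1+b}=A_{p_2+b}=U_b,\qquad A_{q_1+b}=A_{q_2+b}=A\setminus U_b.
\]
If $a\in U_b$, then $b'=b+p_1-a$ lies in $B$, and Lemma~\ref{l:escape}(ii) gives $U_{b'}=A_{p_2+b'}=U_b$. In the same way, if $a\in A\setminus U_b$, then $b'=b+q_1-a$ lies in $B$, and part (iii) gives $U_{b'}=U_b$.

Consider a nonempty level set $L_U=\{b\in B:U_b=U\}$. It is finite and closed under adding elements of $p_1-U$ and of $q_1-(A\setminus U)$. So it is a union of cosets of the subgroup $H_U$ that these elements generate. For $b\in L_U$, the coset $b+H_U$ contains both
\[
B_{p_1+b}=b+p_1-U\qquad\text{and}\qquad B_{q_1+b}=b+q_1-(A\setminus U).
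\]
By \eqref{e:half}, each such coset has mass at least $1/2$.

Suppose that there are two different level sets $L_U$ and $L_{U'}$. Then each is a single coset of mass $1/2$, so the two inclusions above are equalities. This gives $U=p_1+H_U$ and $A\setminus U=q_1+H_U$, and likewise for $U'$. Consequently $H_U\ne H_{U'}$, both subgroups have order $|A|/2$, and both leave $A$ invariant. Their sum has order at least $|A|$, so $A$ is one coset of that sum. But then $y\in A-A\subseteq X$, a contradiction.

Hence $B=L_U$ for a single $U$, and we take $H=H_U$. Since $B+H=B$, we have $X+H=X$. The sets $U$ and $A\setminus U$ each lie in a coset of $H$, which gives the two halves of the rows. The set $B$ consists either of two cosets of mass $1/2$, which give the two halves of the columns, or of one coset, in which case any two halves will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:signed}]
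By pairing the rows, columns and symbols arbitrarily, we can write $\sigma$ as a sum of $n$ elements of $X$. If $X$ is a subgroup, then $\sigma\in X$ and we are done.

Otherwise take $H$ from Lemma~\ref{l:halves}. Since $X+H=X$, we may work modulo $H$. Subtracting a constant from all row labels and all symbol labels changes neither $\sigma$ nor $X$, and the same is true for columns and symbols. So we may assume that the two halves of the rows have labels $0$ and $\alpha$, and the two halves of the columns have labels $0$ and $\beta$. The row and column labels then sum to $\frac n2(\alpha+\beta)$.

The square consists of four blocks of $n^2/4$ cells, whose symbols have labels $0$, $\alpha$, $\beta$ and $\alpha+\beta$ respectively. A label that belongs to exactly $j$ of the blocks is carried by exactly $jn/4$ symbols.

If $4\mid n$, the symbol labels sum to $\frac n4(2\alpha+2\beta)$, so $\sigma=0\in X$.

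If $n\equiv2\pmod4$, every label belongs to an even number of blocks. When $\alpha=0$ or $\beta=0$, the symbol labels sum to $\frac n2(\alpha+\beta)$, and again $\sigma=0$. The only other possibility is that $\alpha+\beta=0$ and $\alpha=\beta$. Then $2\alpha=0$ and the symbol labels sum to $\frac n2\alpha=\alpha$, so $\sigma=\alpha\in X$.
\end{proof}

Theorem~\ref{t:signed} shows that no additive labelling can lower the multiplicity in Theorem~\ref{t:main} from $3$ to $2$. This suggests the following extension of Montgomery's theorem, which would be best possible.

\begin{conjecture}
For all sufficiently large $n$, every equi-$n$-square of multiplicity at most $2$ has a near transversal.
\end{conjecture}

\end{document}
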